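\documentclass[10pt,twocolumn,aps,prl,floatfix]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Spin-rotation fine structure and the limit of motional averaging in the G center of silicon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the coupled motion of the electron spin and the tunneling silicon interstitial of the G center, a telecom wavelength single photon source. An exact sum rule limits the intensity of a motionally averaged spin resonance line. With the first principles tunneling amplitude, the limit is 9\% for any coupling of the site energies to strain and phonons. This excludes the phonon-assisted averaging that was proposed to set in near 5~K. We obtain the zero-field spectrum in closed form at every phonon scattering rate. It has six lines, which scattering drives toward the monoclinic pair and not toward the trigonal line. We also derive the two coefficients of the thermal reorientation law that had been left open, and show that the rotor model reproduces the doublet structure of the $^{13}$C satellites of the optical line.
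\end{abstract}

\maketitle

Color centers in silicon combine telecom emission with a mature fabrication technology~\cite{Sandholzer}. The G center is unusual among them because one of its atoms moves. Its interstitial silicon atom is bonded to two substitutional carbon atoms and has six equivalent sites around their $\langle111\rangle$ axis. The optical dipole and the spin axes of the metastable triplet turn with this atom. Any use of the center as a qubit therefore depends on how the rotation acts on the spin.

Optically detected magnetic resonance (ODMR) at 1.7~K gave a monoclinic spectrum with residual tunneling effects~\cite{Lee,ODonnell}. In $^{28}$Si the zero-phonon line (ZPL) is a 1:2:2:1 quartet~\cite{Chartrand}. Udvarhelyi \textit{et al.}~\cite{Udvarhelyi} identified the defect from first principles and traced the quartet to tunneling in the excited singlet, with amplitude $\delta_S=2.5~\mu$eV. For the triplet they calculated $\delta=0.22~\mu$eV, or 53~MHz. Their main text treats spin and rotation as nearly decoupled and proposes a reorientation rate $6\delta/h+\alpha T+\beta T^5$, with $\alpha$ and $\beta$ undetermined. They attribute the trigonal spectra reported at 5--6~K (see Ref.~\cite{Vlasenko} and the summary in Ref.~\cite{Udvarhelyi}) to a large $\beta$, and anticipate an averaged signal at zero field. Durand \textit{et al.}~\cite{Durand} later showed that the interstitial is localized in strained silicon-on-insulator. In that material, Cache \textit{et al.}~\cite{Cache} resolved the spin resonances of individual sites below 10~K and described them by classical jumps. Recent electronic structure work has refined the zero-field splitting (ZFS) at fixed geometry~\cite{Ivanov,Pokhrel}. To our knowledge, the resonance line shape of the tunneling defect and its phonon-assisted reorientation rate have not been calculated.

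In this Letter, we calculate both and prove a bound on motional averaging that does not depend on a model of the phonons. We use the method of moments~\cite{VanVleck}, the Haken--Strobl dephasing model~\cite{Haken} and small-polaron theory~\cite{Flynn}. The atomic structure and the rotational potential are taken from Ref.~\cite{Udvarhelyi}. All numbers follow from closed formulas and the stated inputs.

We label the sites by $j=0,\dots,5$, with azimuth $\pi j/3$ and projector $P_j$. At each site the ZFS is $DS_z^2+E(S_x^2-S_y^2)$ in local axes, with $z$ along the carbon pair, $|D|=1205$~MHz and $E=516$~MHz~\cite{Cache}. In fixed axes, with $|\pm\rangle=|m_s=\pm1\rangle$, the Hamiltonian is
\begin{align}
H&=H_L+DS_z^2+EV,\qquad H_L=H_0+K,\label{eq:H}\\
V&=u^\dagger|+\rangle\langle-|+u\,|-\rangle\langle+|,\qquad u=\sum_je^{2\pi ij/3}P_j .\nonumber
\end{align}
The tunneling term is $K=-\delta\sum_j(|j+1\rangle\langle j|+\text{H.c.})$. The operator $H_0$ is any spin-independent Hamiltonian that commutes with every $P_j$. It may contain static site energies, anharmonic phonons, and couplings of the site energies to phonons of any order and strength. Barrier fluctuations and excited librational levels are added later. We assume that the spin senses the lattice only through the site index, and we neglect MHz-scale variations of $D$ and $E$. Whether the triplet minima lie in the mirror planes or between them only changes the phase of $u$.

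{\it Sum rule for the spin resonance}.---
The $m_s=0$ subspace evolves with $H_L$, and the $m_s=\pm1$ subspace with $D+H'$, where $H'=H_L+EV$. Let the eigenstates $|n\rangle$ of $H_L$ have energies $\mathcal E_n$ and arbitrary populations $p_n$. We write the transition energy as $D+x$. The normalized spectrum $I(x)$ for circularly polarized microwaves is then defined, for any function $g$, by
\begin{equation}
\int g(x)I(x)\,dx=\sum_np_n\langle n,+|g(X_n)|n,+\rangle ,
\label{eq:I}
\end{equation}
with $X_n=H'-\mathcal E_n$. The other polarization exchanges $u$ and $u^\dagger$ and obeys the same bounds. A static, monoclinic defect has lines at $x=\pm E$. An averaged, trigonal defect has one line at $x=0$.

Applying $X_n$ once gives $X_n|n,+\rangle=Eu|n,-\rangle$. Applying it again and using $u^\dagger u=1$ gives
\begin{equation}
(X_n^2-E^2)|n,+\rangle=E\,C|n,-\rangle ,
\label{eq:id}
\end{equation}
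where $C=[H_L,u]=[K,u]$. The environment has dropped out because $H_0$ commutes with $u$. The right-hand side is orthogonal to $|n,+\rangle$. Its overlap with that state and its squared norm therefore give
\begin{equation}
\int(x^2-E^2)I\,dx=0,\quad \int(x^2-E^2)^2I\,dx=E^2\Omega^2,
\label{eq:sum}
\end{equation}
with $\Omega^2=\sum_np_n\langle n|C^\dagger C|n\rangle$.

By Cantelli's inequality, a variable with zero mean and variance $\sigma^2$ is at least $y>0$ with probability at most $\sigma^2/(\sigma^2+y^2)$. We apply this to $E^2-x^2$. The fraction $W(r)$ of the intensity in the window $|x|\le rE$, $r<1$, then obeys
\begin{equation}
W(r)\le\frac{\Omega^2}{\Omega^2+(1-r^2)^2E^2}.
\label{eq:bound}
\end{equation}

To bound $\Omega$, we use the eigenstates $|m\rangle=6^{-1/2}\sum_je^{i\pi mj/3}|j\rangle$ of $K$, with energies $e_m=-2\delta\cos(\pi m/3)$. Since $u|m\rangle=|m+2\rangle$, we have $C|m\rangle=\lambda_m|m+2\rangle$, where
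\begin{equation}
\lambda_m=e_{m+2}-e_m=3\delta\times(1,1,0,-1,-1,0)
\end{equation}
for $m=0,\dots,5$. Hence $\Omega\le3\delta$ in every state. With $\delta=53$~MHz, a narrow trigonal line holds at most $W(0)=8.7\%$ of the intensity. The whole central half of the interval between the monoclinic lines holds at most 15\%. Neither the temperature nor the strength of the couplings in $H_0$ can raise these limits.

The argument extends to a strong magnetic field, as used in the ensemble experiments. Take the field along a $\langle110\rangle$ direction perpendicular to $z$, which is a principal axis of, say, sites 0 and 3. In the secular approximation, the final and initial Hamiltonians of a transition differ by a constant plus
\begin{equation}
F=-\tfrac34E+\tfrac94E(P_0+P_3),
\end{equation}
up to an irrelevant sign. The polynomial $p(x)=(x-\frac32E)(x+\frac34E)$ satisfies $p(F)=0$, so the two steps above now give $p(X_n)|n\rangle=[K,F]|n\rangle$. This commutator equals that of the initial Hamiltonian with $F$, so its mean vanishes. Its norm is $\frac94\sqrt2\,E\delta$, and $p(0)=-\frac98E^2$. Cantelli's inequality yields $W(0)\le8\delta^2/(8\delta^2+E^2)=7.8\%$.

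{\it Fine structure of the triplet}.---
Because $E\approx10\,\delta$, the spin-rotation coupling must be kept to all orders. For an unstrained defect without phonons, $H'$ connects $|m,+\rangle$ only to $|m+2,-\rangle$. Measured from $e_m$, this block is
\begin{equation}
L_m=\begin{pmatrix}0&E\\E&\lambda_m\end{pmatrix}.
\end{equation}
The six blocks and the six levels $e_m$ of $m_s=0$ give all 18 levels. For equally populated $|m\rangle$, the line positions and weights are
\begin{equation}
x=\frac\lambda2\pm\sqrt{E^2+\frac{\lambda^2}4},\qquad
\frac16\left(1\mp\frac{\lambda}{\sqrt{4E^2+\lambda^2}}\right),
\label{eq:lines}
\end{equation}
with $\lambda=0,\pm3\delta$ (Table~\ref{tab:lines}).

Each monoclinic line thus acquires two side lines, whose separation is exactly $3\delta$. Resolving them would measure the triplet tunneling amplitude directly. The $\lambda=0$ lines stay at $x=\pm E$ and keep one third of the intensity for every $\delta$. Coherent tunneling alone therefore never produces a purely trigonal spectrum. A similar persistence of anisotropy is known for dynamic Jahn--Teller doublets~\cite{Ham}.

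\begin{table}
\caption{Zero-field resonances $|D+x|$ of the unstrained defect from Eq.~(\ref{eq:lines}). The upper block uses the calculated triplet amplitude~\cite{Udvarhelyi}. The lower block shows the result if the triplet tunneled as fast as the excited singlet. Weights are per line.}
\label{tab:lines}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\delta$ ($\mu$eV) & $|x|$ (MHz) & resonances (MHz) & weight\\\hline
0.22 & 442 & 763, 1647 & 0.192\\
 & 516 & 689, 1721 & 0.167\\
 & 602 & 603, 1807 & 0.141\\\hline
2.5 & 137 & 1068, 1342 & 0.312\\
 & 516 & 689, 1721 & 0.167\\
 & 1950 & 745, 3155 & 0.022
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Line shape with phonon scattering}.---
Raman scattering of thermal phonons makes the site energies fluctuate. For $k_BT\gg E,\delta$ these fluctuations can be treated as white noise. Strain is even under inversion, so it shifts sites $j$ and $j+3$ equally. Threefold symmetry then leaves a single noise parameter $\gamma$,
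\begin{equation}
\hbar\dot\rho=-i[H,\rho]+\frac\gamma3\left(u\rho u^\dagger+u^\dagger\rho u-2\rho\right),
\label{eq:master}
\end{equation}
where $H$ is Eq.~(\ref{eq:H}) with $H_L=K$. The last term drives the transitions $m\to m\pm2$ between tunneling levels, each at the rate $\gamma/3\hbar$.

Let $v_m$ hold the amplitudes of $|m,+\rangle\langle m,0|$ and $|m+2,-\rangle\langle m,0|$ in $\rho$. After the phase due to $D$ is removed,
\begin{equation}
i\hbar\dot v_m=L_mv_m-i\gamma(v_m-\bar v),\qquad v_m(0)\propto(1,0),
\end{equation}
where $\bar v$ is the mean over $m$, $m+2$ and $m+4$. Even and odd $m$ give identical systems, each with $\lambda=(3\delta,0,-3\delta)$. We expand in the vectors $(1,1,1)/\sqrt3$, $(1,0,-1)/\sqrt2$ and $(1,-2,1)/\sqrt6$. Only the first is driven and detected, and only the other two are damped. In this basis $\lambda$ has zero diagonal. It joins the first vector to the second with $\sqrt6\,\delta$, and the second to the third with $\sqrt3\,\delta$. Within each vector, $E$ joins the two spin components. Eliminating the amplitudes from the end of this chain gives
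\begin{align}
I(x)&=-\frac1\pi\,\mathrm{Im}\left[x-\frac{E^2}{x-\Sigma(x)}\right]^{-1},\label{eq:shape}\\
\Sigma(x)&=\frac{6\delta^2w}{w^2-3\delta^2},\qquad w=x+i\gamma-\frac{E^2}{x+i\gamma}.\nonumber
\end{align}
This solves Eq.~(\ref{eq:master}) for all $\delta$, $E$ and $\gamma$, and reduces to Eq.~(\ref{eq:lines}) as $\gamma\to0$.

For comparison, classical jumps to each neighbor at a rate $k$ relax $u$ at the rate $3k$, which corresponds to $\Sigma=-3i\hbar k$. Then $I\propto[(x^2-E^2)^2+(3\hbar kx)^2]^{-1}$, and the two lines merge at
\begin{equation}
k_c=\frac{\sqrt2E}{3\hbar}=1.5\times10^9~\mathrm{s^{-1}}.
\end{equation}
In Eq.~(\ref{eq:shape}), $w(0)=iw_0$ with $w_0=\gamma+E^2/\gamma\ge2E$. The equivalent jump rate at the center of the spectrum is therefore
\begin{equation}
k_\text{eff}=\frac{2\delta^2w_0}{\hbar(w_0^2+3\delta^2)}\le\frac{\delta^2}{\hbar E}=3.4\times10^7~\mathrm{s^{-1}}.
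\end{equation}
This is more than 40 times below $k_c$ for every $\gamma$. As $\gamma\to\infty$, $\Sigma$ vanishes and the spectrum sharpens at $x=\pm E$. Fast transitions between tunneling levels thus localize the atom, as in quantum diffusion~\cite{Kagan}. Their rate cannot be added to the tunneling frequency to obtain a reorientation rate.

{\it Thermal reorientation}.---
We now let acoustic phonons modulate the barrier as well. Consider two neighboring wells and linear coupling to the strain $\eta$. Their energy difference changes by $\mathsf M_a\!:\!\eta$ and the barrier height by $\mathsf M_s\!:\!\eta$, where $\mathsf M_{a,s}$ are elastic dipole tensors. The two tensors are odd and even, respectively, under the symmetry that exchanges the wells, so they couple to independent phonon modes.

The barrier change multiplies the tunneling amplitude by $\exp(-\mathsf M_s\!:\!\eta/V_1)$. For a cosine potential of height $V_0$ and mass-weighted length $Q$, one has $\delta\propto q^{3/4}e^{-4\sqrt q}$ with $q=V_0Q^2/72\pi^2\hbar^2$~\cite{DLMF}. The values $V_0=40$~meV and $Q=25.7~\sqrt{\mathrm u}\,$\AA~\cite{Udvarhelyi} give $q=8.9$ and $V_1=V_0/(2\sqrt q-\frac34)=7.7$~meV.

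For Debye phonons, the squared coupling per unit phonon energy $\epsilon$ is $\epsilon^3/\epsilon_i^2$ for $i=a,s$, with
\begin{equation}
\frac1{\epsilon_i^2}=\frac{\|\mathsf M_i\|^2}{4\pi^2\varrho\hbar^3}\left(\frac1{5c_t^5}+\frac2{15c_l^5}\right).
\end{equation}
Here $\|\mathsf M\|^2=\mathrm{Tr}\,\mathsf M^2$, and $1/5$ and $2/15$ are the transverse and longitudinal angular averages for a traceless tensor. At fixed norm, a trace only weakens the coupling. With $\varrho=2330$~kg/m$^3$, $c_t=5.4$~km/s and $c_l=9.0$~km/s, we find $\epsilon_i=6.0~\text{meV}\times(10~\text{eV}/\|\mathsf M_i\|)$. The dipoles of the triplet are not known, so we use 10~eV as a reference value and give the scaling.

Let $\theta=k_BT$, and let $\rho_j$ be the thermal phonon state of well $j$. From here on, $\delta$ is the observable amplitude at $T=0$, including its zero-point dressing. For $b=\langle j+1|K|j\rangle$, the Gaussian average of small-polaron theory~\cite{Flynn} gives $\mathrm{Tr}[\rho_j^{1/2}b^\dagger(t)\rho_{j+1}^{1/2}b]=\delta^2e^{\Phi(t)}$, apart from the phase due to a static bias. The exponent is
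\begin{align}
\Phi(t)={}&\int_0^\infty\frac{\epsilon\,d\epsilon}{\epsilon_a^2}\left[\frac{\cos(\epsilon t/\hbar)}{\sinh(\epsilon/2\theta)}-2\bar n\right]\nonumber\\
&+\int_0^\infty\frac{\epsilon^3d\epsilon}{\epsilon_s^2V_1^2}\left[\frac{\cos(\epsilon t/\hbar)}{\sinh(\epsilon/2\theta)}+2\bar n\right],
\end{align}
where $\bar n$ is the Bose function. Both integrals converge without a cutoff. With $\chi(y)=\mathrm{sech}^2y$ and $y=\pi\theta t/\hbar$, they give
\begin{gather}
\Phi=A\left(\chi-\tfrac13\right)+B\left(\tfrac2{15}-\chi''\right),\label{eq:Phi}\\
A=(\pi\theta/\epsilon_a)^2,\qquad B=(\pi\theta)^4/(\epsilon_sV_1)^2.\nonumber
\end{gather}

For a bias $\Delta$ with $\delta\ll|\Delta|\ll\theta$, the golden-rule hopping rate is $k=(\delta/\hbar)^2\int[e^{\Phi(t)}-e^{\Phi(\infty)}]dt$. We expand the exponential and use $\int\chi\,dy=2$, $\int\chi^2dy=\frac43$ and $\int\chi^3dy=\int\chi'^2dy=\frac{16}{15}$. This gives
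\begin{equation*}
k=\frac{2A\delta^2}{\pi\hbar\theta}\,e^{-\frac A3+\frac{2B}{15}}\left(1+\frac A3+\frac{4A^2}{45}+\frac{8B}{15}+\dots\right).
\end{equation*}
The $T^3$ terms cancel, leaving $k=\alpha T+\beta T^5+O(T^7)$ with
\begin{equation}
\alpha=\frac{2\pi k_B\delta^2}{\hbar\epsilon_a^2},\quad
\frac\beta\alpha=(\pi k_B)^4\left[\frac1{30\epsilon_a^4}+\frac2{3\epsilon_s^2V_1^2}\right].
\label{eq:ab}
\end{equation}
These are the powers of $T$ proposed in Ref.~\cite{Udvarhelyi}, now with their coefficients. For 10~eV dipoles, $\alpha=1.1\times10^3~\mathrm{s^{-1}K^{-1}}$ and $\beta=2\times10^{-3}~\mathrm{s^{-1}K^{-5}}$, scaling as $\|\mathsf M\|^2$ and $\|\mathsf M\|^4$. At 6~K the rate is $7\times10^3~\mathrm{s^{-1}}$, five orders of magnitude below $k_c$. The $T^5$ term supplies only 0.2\% of it.

The sum rule can also be written in terms of the dressed amplitude. Equation~(\ref{eq:id}) remains exact when $K$ depends on the phonons. For thermal populations with partition function $Z$, it gives
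\begin{multline}
\int e^{-x/2\theta}(x^2-E^2)^2I\,dx\\
=\frac{E^2}Z\,\mathrm{Tr}\left[e^{-H_L/2\theta}C^\dagger\langle-|e^{-H'/2\theta}|-\rangle C\right].
\end{multline}
The left-hand side is at least $E^4W(0)$. On the right we drop $K$ from the exponents, which is the leading order in the ratio of tunneling to thermal energy ($\delta/\theta=4\times10^{-4}$ at 6~K). The spin factor is then $\cosh(E/2\theta)\simeq1$. Each of the 12 directed bonds contributes $3\delta^2e^{\Phi(0)}\sqrt{\pi_j\pi_{j\pm1}}$, where $\pi_j$ are the site populations. Since $\sum_j\sqrt{\pi_j\pi_{j+1}}\le1$, for any static site energies
\begin{equation}
W(0)\le\frac{6\delta^2}{E^2}\exp\left(\frac{2A}3+\frac{32B}{15}\right).
\label{eq:dressed}
\end{equation}
At 6~K the exponent is $0.056\,(\|\mathsf M\|/10~\text{eV})^2$. The limit is 7\% for 10~eV and 11\% for 30~eV. It reaches one half only at 60~eV, about three times the product of the elastic constant $C_{11}$ and the atomic volume. We consider this implausible for a $60^\circ$ turn of one atom.

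Excited librational levels $\ell$ replace $\delta^2$ in Eq.~(\ref{eq:dressed}) by the thermal mean of $\delta_\ell^2$. We only estimate this effect, using the asymptotic form $\delta_\ell\approx\delta(16\sqrt q)^\ell/\ell!$~\cite{DLMF} and a level spacing of 12~meV. The relative correction is below $10^{-6}$ at 6~K, and it lifts the bound to one half near 21~K. The averaging reported near 30~K~\cite{Lee} is therefore compatible with the bound.

{\it Fine structure of the optical line}.---
The same rotor can be tested on the $^{13}$C satellites of the ZPL. Chartrand \textit{et al.}~\cite{Chartrand} found that the satellites of the two upper quartet lines are doublets, and suggested the inequivalence of the carbon atoms as the cause. Two independent species of defect would give components of equal strength, but in both doublets the upper component is stronger.

One $^{13}$C atom removes inversion and keeps the threefold axis. For minima in the mirror planes it therefore adds site energies $(-1)^js_g$ in the ground state and $(-1)^js_e$ in the excited singlet. Tunneling is negligible in the ground state~\cite{Udvarhelyi}, which splits into two sublattices $\tau=\pm1$ with energies $\tau s_g$. In the excited state, $(-1)^j$ couples $|m\rangle$ to $|m+3\rangle$, and $e_{m+3}=-e_m$. The levels are $\Lambda=\pm(\delta_S^2+s_e^2)^{1/2}$ with degeneracy $d=2$, and $\Lambda=\pm(4\delta_S^2+s_e^2)^{1/2}$ with $d=1$. In each level the mean of $(-1)^j$ is $s_e/\Lambda$. Absorption conserves the site, so the line positions and strengths are, up to a common shift and scale,
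\begin{equation}
\Lambda-\tau s_g,\qquad d\,(1+\tau s_e/\Lambda).
\label{eq:C13}
\end{equation}

Every line splits by the same amount $2|s_g|$, with an intensity contrast $|s_e/\Lambda|$. The measured splittings of the inner and outer doublets are 0.4 and 0.3~$\mu$eV, equal within the 0.1~$\mu$eV accuracy. Their contrasts (difference over sum) are 0.27 and 0.14 from the tabulated areas, or 0.17 and 0.13 from the peak heights. With $|s_e|=0.6~\mu$eV, opposite in sign to $s_g$, Eq.~(\ref{eq:C13}) gives 0.23 and 0.12. It places the two doublets 2.46~$\mu$eV apart, against the measured 2.45~$\mu$eV.

This agreement is only a consistency check. Both $s_g$ and $s_e$ are fitted, and the model does not explain why the total satellite area is about half of that expected for two carbon atoms. A sharper test is the prediction that the two lower doublets, so far unresolved, have reversed contrast.

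{\it Consequences for the qubit state}.---
When neighboring sites are detuned by much more than $\delta$ and $E$, each site carries its own spin qubit. For 10~eV dipoles and $|\Delta|\lesssim\theta$, Eq.~(\ref{eq:ab}) gives a residence time $1/2k$ of tens of microseconds even at 10~K. This accounts for the survival of site-resolved lines with $T_2^*\approx1~\mu$s~\cite{Cache}, and indicates that thermal reorientation does not set this coherence time.

Spin and homogeneous strain are both even under inversion. In this regime sites $j$ and $j+3$ therefore resonate at the same frequency, even with direct spin-strain coupling, and at most three lines appear per branch. Cache \textit{et al.} found four and five, and named strain and electric fields as possible causes. Homogeneous strain is not sufficient. A perturbation that is odd under inversion, such as an electric field or a strain gradient, must be present.

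The six lines of Table~\ref{tab:lines} require the opposite regime, with site energies equal to within $\delta$. The 0.23~$\mu$eV optical linewidth in bulk $^{28}$Si~\cite{Chartrand} suggests that this is near the limit of existing material.

We have extended the rotor model of the G center to an analytic theory of its spin resonance. In this theory the monoclinic spectrum is protected by the small ratio $\delta/E$, which scattering by thermal phonons cannot overcome at liquid helium temperatures. We have not identified the origin of the trigonal spectra reported at 5--6~K, but Eqs.~(\ref{eq:bound}) and (\ref{eq:dressed}) restrict it. If they are the majority signal of thermalized G centers, the triplet tunneling amplitude must be at least 0.6~$\mu$eV, nearly three times the calculated value. Zero-field ODMR in unstrained $^{28}$Si would decide this through the $3\delta$ separation of the side lines.

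\begin{thebibliography}{99}
\bibitem{Sandholzer} K. Sandholzer \textit{et al.}, Single-photon emitters and spin-photon interfaces in silicon, arXiv:2603.02201.
\bibitem{Lee} K. M. Lee, K. P. O'Donnell, J. Weber, B. C. Cavenett, and G. D. Watkins, Phys. Rev. Lett. \textbf{48}, 37 (1982).
\bibitem{ODonnell} K. P. O'Donnell, K. M. Lee, and G. D. Watkins, Physica B+C \textbf{116}, 258 (1983).
\bibitem{Chartrand} C. Chartrand \textit{et al.}, Phys. Rev. B \textbf{98}, 195201 (2018); arXiv:1807.10718, Tables I and II.
\bibitem{Udvarhelyi} P. Udvarhelyi, B. Somogyi, G. Thiering, and A. Gali, Phys. Rev. Lett. \textbf{127}, 196402 (2021); arXiv:2106.13578.
\bibitem{Vlasenko} L. S. Vlasenko \textit{et al.}, Phys. Rev. B \textbf{52}, 1144 (1995).
\bibitem{Durand} A. Durand \textit{et al.}, Phys. Rev. X \textbf{14}, 041071 (2024); arXiv:2404.15069.
\bibitem{Cache} F. Cache \textit{et al.}, A single optically detectable tumbling spin in silicon, arXiv:2510.15590.
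\bibitem{Ivanov} V. Ivanov \textit{et al.}, Phys. Rev. B \textbf{106}, 134107 (2022).
\bibitem{Pokhrel} N. Pokhrel, K. Park, and V. Ivanov, Cluster-configurational study of G-center in silicon, arXiv:2607.14083.
\bibitem{VanVleck} J. H. Van Vleck, Phys. Rev. \textbf{74}, 1168 (1948); P. W. Anderson, J. Phys. Soc. Jpn. \textbf{9}, 316 (1954). These works established that a narrowing interaction leaves the second moment unchanged and first enters the fourth.
\bibitem{Haken} H. Haken and G. Strobl, Z. Phys. \textbf{262}, 135 (1973).
\bibitem{Flynn} T. Holstein, Ann. Phys. (N.Y.) \textbf{8}, 343 (1959); C. P. Flynn and A. M. Stoneham, Phys. Rev. B \textbf{1}, 3966 (1970). For two wells coupled to Debye phonons, see also U. Weiss, \textit{Quantum Dissipative Systems}, 4th ed. (World Scientific, Singapore, 2012).
\bibitem{Ham} F. S. Ham, Phys. Rev. \textbf{166}, 307 (1968).
\bibitem{Kagan} Yu. Kagan and M. I. Klinger, J. Phys. C \textbf{7}, 2791 (1974).
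\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Sec.~28.8. For large $q$, the Mathieu band $\ell$ has width $2^{4\ell+5}(2/\pi)^{1/2}q^{\ell/2+3/4}e^{-4\sqrt q}/\ell!$. Here this width is $4\delta_\ell$ in units of $18\pi^2\hbar^2/Q^2$.
\end{thebibliography}

\end{document}
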